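\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}
\title[The correction term for almost reduced fundamental cycle]{On the correction term of rational surface singularities with almost reduced fundamental cycle}
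\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gustavsen's theorem on the correction term $c(X)$ in the dimension formulas for $T^1$ and $T^2$ of a rational surface singularity with almost reduced fundamental cycle. By duality, $c(X)$ is the dimension of a space of $2$-forms. On the rational double point resolution these forms are controlled by the symbolic square of the ideal of one, two or three coordinate axes in $\CC^3$. It differs from the ordinary square only for three axes, and then only by the monomial $z_1z_2z_3$. No classification of dual graphs is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a rational surface singularity of embedding dimension $e\geq4$. The dimensions of the cotangent spaces $T^1_X$ and $T^2_X$ were found by de Jong and van Straten \cite{dJvS} when the fundamental cycle is reduced, and by de Jong \cite{dJ98} when $X$ is determinantal. For arbitrary $X$, Christophersen and Gustavsen \cite{CG} compared them with the corresponding spaces for the blowup $\hX$:
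\begin{align*}
\dim T^1_X&=(e-4)+\dim T^1_{\hX}+c(X),\\
\dim T^2_X&=(e-2)(e-4)+\dim T^2_{\hX}+c(X).
\end{align*}
The \emph{correction term} $c(X)$ is the dimension of a cohomology group on $\hX$. No such term occurs for the higher $T^i$, see \cite{St04}.

Gustavsen \cite{G} studied $c(X)$ when the fundamental cycle is \emph{almost reduced}, that is, has coefficient one on each curve which is not a $-2$-curve. A $3$-configuration is a maximal connected set of $-2$-curves which meets exactly three other exceptional curves. The purpose of this paper is to give a simpler proof of his result.

\begin{theorem*}[Gustavsen]
Suppose that the rational surface singularity $X$ has $e\geq4$ and almost reduced fundamental cycle $Z$. Then $c(X)$ is at most the number of $3$-configurations in the dual graph, with equality if $Z$ has negative intersection with every non $-2$-curve. In particular $c(X)=0$ if $X$ is quasi-determinantal.
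\end{theorem*}

The sharper lower bound of \cite{G} is included in Theorem \ref{main}. The proof in \cite{G} rests on the list of all configurations of $-2$-curves. It compares two partial resolutions in \v{C}ech cohomology, computes a connecting homomorphism in coordinates for one type of configuration after another, and refers to \cite{dJ98} for the remaining types. We use neither the list, nor the equations of the rational double points, nor any earlier computation of $c(X)$. Instead we express $c(X)$ by linear relations between differentials, with $2$-forms as coefficients. The upper bound then comes from intersecting monomial ideals, and the lower bound from the identity
\begin{equation}\label{identity}
z_1\,d(z_2z_3)+z_2\,d(z_1z_3)+z_3\,d(z_1z_2)-2\,d(z_1z_2z_3)=0.
\end{equation}

Several ingredients have precedents. Behnke and Kn\"orrer \cite{BK} studied the dual of $T^1$ through $1$-forms with values in the dualizing sheaf. The local generators and the argument with linear syzygies in the proof of Lemma \ref{dual} are adapted from \cite[Section 3]{CG}. The shape of the exceptional curve on the rational double point resolution is known from \cite{Ro} and \cite[Section 2]{St12}; we include a direct proof. The three coordinate axes are the textbook example of an ideal whose square and symbolic square differ.

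\section{Notation and preliminaries}

\subsection{Standard facts on rational singularities}

We regard $X$ as a complex analytic germ with local ring $A=P/I$, where $P=\CC\{x_1,\dots,x_e\}$ and $e\geq4$ is the embedding dimension. Spaces over $X$ are germs along their exceptional sets. Let $\fm\subset A$ be the maximal ideal, $U=X\setminus\{0\}$, and $\omega_X$ the module of holomorphic $2$-forms on $U$. Write $\tX$ for the minimal resolution, $Z$ for the fundamental cycle, and $C\subset\hX$ for the Cartier divisor with ideal $\fm\cO_{\hX}$. We use the following classical results.

\begin{enumerate}
\item[(R1)] The exceptional curves $E_i\subset\tX$ form a normal crossing tree of smooth rational curves, $\fm\cO_{\tX}=\cO_{\tX}(-Z)$, and $H^0(\cO_{\tX}(-2Z))=\fm^2$, \cite{Ar}.
\item[(R2)] A line bundle on $\tX$ which is nef, i.e.\ of degree $\geq0$ on all $E_i$, is globally generated and has $H^1=0$, \cite[Theorem 12.1]{Li}.
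\item[(R3)] $\hX$ is the normal surface obtained by contracting the $E_i$ with $Z\cdot E_i=0$, \cite{Tj}.
\item[(R4)] A holomorphic $2$-form on a punctured neighborhood of a rational singularity extends holomorphically to the resolution, \cite{La}.
\item[(R5)] $I$ has generators $f_1,\dots,f_k$, $k=\binom{e-1}{2}$, whose initial forms $q_1,\dots,q_k$ are linearly independent quadrics generating the ideal of the tangent cone. The syzygies of the $q_j$ are generated by the linear parts of syzygies of the $f_j$, \cite[Theorem 2.1]{Wa}.
\end{enumerate}

Let $W$ be a normal surface obtained from $\tX$ by contracting some of the $E_i$. Its singularities are rational, $H^0(\cO_W)=A$ and $H^1(\cO_W)=0$. The fibres over $X$ have dimension at most one, so $H^1$ is right exact on coherent sheaves. Hence every globally generated coherent sheaf on $W$ has $H^1=0$. Applied to $\fm\cO_W$ and $\cO_W/\fm\cO_W$ this gives
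\begin{equation}\label{fibre}
H^0(\cO_W/\fm\cO_W)=\CC,\qquad H^1(\cO_W/\fm\cO_W)=0.
\end{equation}
By (R4) we have $\omega_X=H^0(\omega_W)$, and we may put
\[
M:=H^0(\omega_{\tX}(-2Z))=H^0(\omega_{\hX}(-2C)).
\]
Note that $\fm^2\omega_X\subset M\subset\omega_X$.

\subsection{The correction term}

The sheaf $\cF^1$ of \cite{CG} is the first cotangent cohomology of $A$ with values in $\cO_{\hX}$. It is the cokernel of the map
\[
\cO_{\hX}^{\,e}\longrightarrow\sHom_P(I,\cO_{\hX})
\]
given by the partial derivatives $\partial_i=\partial/\partial x_i$.

\begin{definition}[\cite{CG}]
$c(X)=h^1(\hX,\fm\cF^1)$.
\end{definition}

Since $\cF^1$ is coherent with projective support, this number is the same for an algebraic singularity and for its analytic germ. Put
\[
\cG=\fm\,\sHom_P(I,\cO_{\hX})=\sHom_P(I,\cO_{\hX}(-C)).
\]
This is the kernel of a map of vector bundles, hence reflexive. The $f_j$ have order two, so the $\partial_i$ are sections of $\cG$. Thus $\fm\cF^1$ is the quotient of $\cG$ by a globally generated subsheaf, and
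\begin{equation}\label{cG}
c(X)=h^1(\cG).
\end{equation}

\subsection{Duality on the blowup}

For a reflexive sheaf $\cM$ on the normal surface $\hX$ put $\cM^\vee=\sHom(\cM,\omega_{\hX})$. As $\cM$ is Cohen--Macaulay, $\cM^\vee$ is reflexive, $\cM^{\vee\vee}=\cM$ and $\mathcal{E}xt^1(\cM,\omega_{\hX})=0$. For $n\geq1$ the projective curve $nC$ has dualizing sheaf $\omega_{nC}=\omega_{\hX}(nC)/\omega_{\hX}$. Serre duality on $nC$ therefore reads
\begin{equation}\label{serre}
H^1(\cM|_{nC})^*\cong\operatorname{Hom}(\cM,\omega_{nC})=H^0\bigl(\cM^\vee(nC)/\cM^\vee\bigr).
\end{equation}

\section{Rational double point configurations}

\begin{definition}
The cycle $Z$ is \emph{almost reduced} if its coefficient is $1$ on every $E_i$ with $E_i^2\neq-2$. A connected component of the union of the $-2$-curves is an \emph{$n$-configuration} if $n$ edges of the dual graph join it to the other curves.
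\end{definition}

Let $\rho:\tX\to Y$ be the contraction of all $-2$-curves. Each configuration becomes a rational double point. So $Y$ has embedding dimension at most three everywhere, $\omega_Y$ is invertible, and $\rho^*\omega_Y=\omega_{\tX}$. Let $F\subset Y$ be the subspace defined by $\fa=\fm\cO_Y$. It is a connected curve, because $X$ is not itself a double point. The next proposition takes the place of the classification.

\begin{proposition}\label{axes}
Assume that $Z$ is almost reduced.
\begin{enumerate}
\item[(i)] $F$ is reduced. For each $p\in F$, the germ $(Y,p)$ embeds as a hypersurface in $(\CC^3,0)$ so that $F$ becomes a union of $n_p\leq3$ coordinate axes. The points with $n_p=3$ are the images of the $3$-configurations.
\item[(ii)] $\rho_*\cO_{\tX}(-Z)=\fa$ and $M=H^0(\fa^2\omega_Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By assumption $F$ is generically reduced. Its nilradical thus has finite support, and it is zero since $H^0(\cO_F)=\CC$ by \eqref{fibre}. The normalization of $F$ is the disjoint union of the non $-2$-curves, say $t$ copies of $\mathbb{P}^1$. Let $n_p$ be the number of branches and $\delta_p\geq n_p-1$ the delta invariant of $F$ at $p$. Since $\chi(\cO_F)=1$ and $F$ is connected,
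\[
t-1=\sum_p\delta_p\geq\sum_p(n_p-1)\geq t-1 .
\]
Hence $\delta_p=n_p-1$ for all $p$. This says that functions on the normalized branches glue as soon as their values at $p$ agree, so $(F,p)$ is the union of the coordinate axes in $\CC^{n_p}$. In particular $n_p\leq3$. To get the embedding, lift the $n_p$ coordinates to $Y$, and add $3-n_p$ elements of $\fa_p$ so as to generate the maximal ideal of $\cO_{Y,p}$. Finally, $n_p=n$ at the image of an $n$-configuration, and $n_p\leq2$ at all other points by (R1).

(ii) The ideal $\rho_*\cO_{\tX}(-Z)$ contains $\fa$, and its sections vanish on the reduced curve $F$. So it equals $\fa$. Two general elements $y,y'\in\fm$ generate $\cO_{\tX}(-Z)$ and give an exact Koszul sequence
\[
0\to\cO_{\tX}\to\cO_{\tX}(-Z)^{\oplus2}\to\cO_{\tX}(-2Z)\to0 .
\]
As $R^1\rho_*\cO_{\tX}=0$, we get $\fa^2\subset\rho_*\cO_{\tX}(-2Z)=(y,y')\fa\subset\fa^2$. Now apply the projection formula.
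\end{proof}

\section{The proof of the main theorem}

Consider the vector space of $2$-forms
\[
S=\Bigl\{\sum_jy_j\sigma_j\ :\ y_j\in\fm,\ \sigma_j\in\omega_X,\ \sum_jdy_j\otimes\sigma_j=0\text{ on }U\Bigr\},
\]
all sums being finite. The proof has two lemmas. The first expresses $c(X)$ in terms of $S$, with no assumption on $Z$. The second describes the elements of $S$ locally on $Y$.

\begin{lemma}\label{dual}
$c(X)=\dim S/(S\cap M)$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We show that $H^1(\cG^\vee)=0$. By right exactness, $H^1(\cG^\vee)\otimes A/\fm=H^1(\cG^\vee|_C)$. So by Nakayama's lemma and \eqref{serre} it suffices to show that $H^0(\cG(C)/\cG)=0$.

A section of $\cG(C)/\cG$ is given by local homomorphisms $\phi:I\to\cO_{\hX}$ which agree modulo $\cO_{\hX}(-C)$. The functions $\phi(f_j)|_C$ are then globally defined, hence are constants $\lambda_j$ by \eqref{fibre}. We must show that these are zero. If $\sum r_jf_j=0$ in $P$, then the $r_j$ vanish at the origin and $\sum r_j\phi(f_j)=0$. Hence $\sum\lambda_jr_j\in H^0(\cO_{\hX}(-2C))=\fm^2$, so the linear parts $l_j$ of the $r_j$ satisfy $\sum\lambda_jl_j=0$. By (R5) it follows that $\sum\lambda_jh_j=0$ for every syzygy $\sum h_jq_j=0$. The Koszul syzygies give $\lambda_iq_j=\lambda_jq_i$. Since the $q_j$ are independent and $k\geq2$, all $\lambda_j$ vanish.

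\textbf{Step 2:} As $\cO_{\hX}(-C)$ is ample, $H^1(\cG)=H^1(\cG|_{nC})$ for large $n$. By \eqref{cG}, \eqref{serre} and Step 1,
\begin{equation}\label{quot}
c(X)=\dim H^0(\cG^\vee(nC))/H^0(\cG^\vee)\qquad(n\gg0).
\end{equation}
On $U$ the sheaf $\cG$ is the normal bundle $\cO_U^{\,e}/\Theta_U$. So a section $\psi$ of $\cG^\vee$ over $U$ is the same as a tuple of forms $\sigma_i=\psi(\partial_i)\in\omega_X$ with $\sum dx_i\otimes\sigma_i=0$. Put $\eta(\psi)=\sum x_i\sigma_i$.

We find the poles of $\psi$ along $C$. By reflexivity it is enough to look at smooth points of $\hX$. Take a chart of the blowup of $\CC^e$, say with coordinates $x=x_1$ and $t_i=x_i/x$ for $i\geq2$. By (R5), $\hX$ is defined there by the functions $f_j/x^2$. Thus $\phi\mapsto x\phi$ identifies $\cG$ with the normal sheaf of $\hX$. At a smooth point the normal sheaf is generated by $\partial/\partial x=x^{-1}\sum x_i\partial_i$ and the $\partial/\partial t_i=x\partial_i$. Hence $\cG$ is generated by
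\[
x^{-2}\sum x_i\partial_i,\quad\partial_2,\ \dots,\ \partial_e ,
\]
which $\psi$ maps to $x^{-2}\eta(\psi),\sigma_2,\dots,\sigma_e$. The $\sigma_i$ are regular on $\hX$ by (R4). So $\psi$ always lies in $H^0(\cG^\vee(C))$, and it lies in $H^0(\cG^\vee)$ if and only if $\eta(\psi)\in M$. By \eqref{quot}, $c(X)$ is the dimension of the image of $\eta$ in $\omega_X/M$.

This image is that of $S$. Indeed, the chain rule rewrites any relation $\sum dy_j\otimes\sigma_j=0$ in terms of the $dx_i$. Since $y_j\equiv\sum x_i\partial_iy_j$ modulo $\fm^2$, this changes $\sum y_j\sigma_j$ only by an element of $\fm^2\omega_X\subset M$.
\end{proof}

\begin{lemma}\label{local}
Assume that $Z$ is almost reduced. Let $p\in F$, let $z_1,z_2,z_3$ be any coordinates as in Proposition \ref{axes}, and let $\sigma$ generate $\omega_{Y,p}$. If $n_p\leq2$, the image of $S$ in $(\omega_Y/\fa^2\omega_Y)_p$ is zero. If $n_p=3$, it is contained in the span of the class of $z_1z_2z_3\,\sigma$, and this class is nonzero.
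\end{lemma}

\begin{proof}
Let $J\subset\CC\{z_1,z_2,z_3\}$ be the ideal of $F$ and $f\in J$ the equation of $Y$. Let $J^{(2)}$ be the ideal of those $g\in J$ for which $dg$ vanishes at every point of $F$. For the $z_1$-axis alone this is $(z_2,z_3)^2$. Intersecting such monomial ideals, we find
\[
\begin{array}{lll}
n_p=1:&J=(z_2,z_3),&J^{(2)}=J^2,\\[2pt]
n_p=2:&J=(z_3,z_1z_2),&J^{(2)}=(z_3^2,\,z_1z_2z_3,\,z_1^2z_2^2)=J^2,\\[2pt]
n_p=3:&J=(z_1z_2,z_1z_3,z_2z_3),&J^{(2)}=J^2+\CC\,z_1z_2z_3 .
\end{array}
\]

Take $\sum y_j\sigma_j\in S$ and write $\sigma_j=a_j\sigma$. Lift $a_j$ and $y_j$ to $\CC\{z_1,z_2,z_3\}$; then $y_j\in J$. The form $\sum a_j\,dy_j$ restricts to zero on $Y\setminus\{p\}$. So at the points of $Y\setminus\{p\}$ it equals $h\,df$ for a holomorphic function $h$. By normality $h$ extends over $p$, and we lift it too. Put $g=\sum a_jy_j-hf\in J$. Then
\[
dg=\Bigl(\sum a_j\,dy_j-h\,df\Bigr)+\sum y_j\,da_j-f\,dh
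\]
vanishes at every point of $F$. Thus $\sum y_j\sigma_j=g\sigma$ with $g\in J^{(2)}$, which proves the statements about the image.

Suppose that $n_p=3$ and $z_1z_2z_3\in\fa_p^2$, say $z_1z_2z_3-uf\in J^2$. Then $uf\in J^{(2)}$, so $u\,df$ vanishes at every point of $F$. But $df$ has no zero on $F\setminus\{p\}$, so $u\in J$. This gives $z_1z_2z_3\in J^2$, which is impossible because elements of $J^2$ have order at least four.
\end{proof}

We now prove the theorem of the introduction, in its more precise form.

\begin{theorem}\label{main}
Let $X$ be a rational surface singularity with $e\geq4$ whose fundamental cycle $Z$ is almost reduced. Let $s$ be the number of $3$-configurations, and $s'$ the number of those whose three adjacent curves all have negative intersection with $Z$. Then
\[
s'\leq c(X)\leq s .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{dual} and Proposition \ref{axes}(ii), $c(X)$ is the dimension of the image of $S$ in $H^0(\omega_Y/\fa^2\omega_Y)$. By Lemma \ref{local} the sections in this image are supported at the $s$ triple points of $F$, and their germs at each such point lie in a one-dimensional space. Hence $c(X)\leq s$.

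Let $p$ be a triple point whose three curves $N_1,N_2,N_3$ satisfy $Z\cdot N_i<0$. For the lower bound it suffices to find an element of $S$ whose class in $\omega_Y/\fa^2\omega_Y$ is nonzero at $p$ and zero elsewhere. We do so by making \eqref{identity} global.

As the dual graph is a tree, $F$ is the union of three connected curves $F_i\supset N_i$ which pairwise meet only in $p$. Choose a small disc $D_i$ transversal to $N_i$ at a general point; we view it both on $\tX$ and on $Y$. For $\{i,j,l\}=\{1,2,3\}$ put $L_i=\cO_Y(D_i-D_j-D_l)$. By hypothesis $\rho^*L_i(-Z)$ is nef. So Proposition \ref{axes}(ii), the Leray sequence and (R2) give
\begin{equation}\label{vanish}
H^1(Y,\fa L_i)\subset H^1(\tX,\rho^*L_i(-Z))=0 .
\end{equation}
On $N_i\cong\mathbb{P}^1$ take a rational function of degree one with its zero at $p$ and its pole on $D_i$. Extend it to $F$ by a constant on each tree attached to $N_i$; these functions glue by Proposition \ref{axes}(i). The result vanishes on $F_j\cup F_l$, so it is a section of $L_i|_F$. By \eqref{vanish} it lifts to a section $z_i$ of $L_i$. Thus $z_i$ is a meromorphic function on $Y$ which has at most a simple pole along $D_i$, and which vanishes on $D_j$, $D_l$, $F_j$ and $F_l$.

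The functions $z_1,z_2,z_3$ generate the maximal ideal of $\cO_{F,p}$, which has embedding dimension three. So they also generate that of $\cO_{Y,p}$, and they are coordinates as in Proposition \ref{axes}. The products $z_iz_j$ and $z_1z_2z_3$ have no poles and vanish at $p$, so they belong to $\fm$.

By adjunction $\omega_{\tX}$ has degree $-E_i^2-2$ on $E_i$, so $\omega_{\tX}(-D_1-D_2-D_3)$ is nef. By (R2) there is a form $\sigma\in\omega_X$ which vanishes on the three discs and generates $\omega_{Y,p}$. Then $z_i\sigma\in\omega_X$, and \eqref{identity} gives the relation
\[
d(z_2z_3)\otimes z_1\sigma+d(z_1z_3)\otimes z_2\sigma+d(z_1z_2)\otimes z_3\sigma-d(z_1z_2z_3)\otimes2\sigma=0 .
\]
The corresponding element of $S$ is $(1+1+1-2)\,z_1z_2z_3\,\sigma=z_1z_2z_3\,\sigma$. Its class at $p$ is nonzero by Lemma \ref{local}. At a point $q\in F_i\setminus\{p\}$ both $z_j$ and $z_iz_l$ lie in $\fa_q$, so its class at $q$ is zero. Hence $c(X)\geq s'$.
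\end{proof}

\begin{corollary}
If a rational surface singularity $X$ with $e\geq4$ is determinantal or quasi-determinantal, then $c(X)=0$.
\end{corollary}

\begin{proof}
As in \cite{G}, we use the known description of the dual graphs of these singularities: the fundamental cycle is almost reduced and there is no $3$-configuration, see \cite{Ro}, \cite{dJ98} and \cite{dJ99}. So $s=0$.
\end{proof}

\begin{remark}
The lower bound remains true if $s'$ counts the $3$-configurations for which at least two of the adjacent curves meet $Z$ negatively. The hypothesis was used only in \eqref{vanish}. If $Z\cdot N_j<0$, then $\cO_{\tX}(-Z+D_i-D_j)$ is globally generated, so $\rho^*L_i(-Z)$ is a quotient of a sum of copies of $\cO_{\tX}(-D_l)$. The latter has $H^1=0$, because $Z\cdot D_l=1$ makes $A\to H^0(\cO_{D_l})$ surjective. Thus \eqref{vanish} holds as soon as one of $N_j$, $N_l$ meets $Z$ negatively.
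\end{remark}

\end{document}
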